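# The No Gap Conjecture is false: lengths of maximal green sequences are arbitrary and hard to compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quiver with nine vertices whose maximal green sequences have lengths exactly 21 and 24. This disproves the No Gap Conjecture of Brüstle, Dupont and Pérotin. More generally, every nonempty finite set of integers is, up to translation, the set of lengths of the maximal green sequences of some quiver. We also prove that deciding whether a maximal green sequence exists is NP-hard, and that the minimal length is NP-hard to approximate even within an exponential factor.

## 1. Introduction

Quivers are finite and have no loops or 2-cycles. We write $|Q|$ for the number of vertices of $Q$. We write $L(Q)$ for the set of lengths of its maximal green sequences (MGSs) in the sense of Keller [Ke].

### Previous results

The *No Gap Conjecture* [BDP, Conjecture 2.22] asserts that $L(Q)$ is an interval of integers for every quiver $Q$. Garver and McConville [GMc] proved it in mutation type $A$. Hermes and Igusa [HI] proved it for quivers of finite cluster type and for tame acyclic quivers. The conjecture is specific to quivers: the valued quiver $B_2$ has lengths 2 and 4.

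The minimum of $L(Q)$ is $|Q|$ when $Q$ is acyclic [BDP]. In mutation type $A$ it is $|Q|$ plus the number of 3-cycles, by Cormier, Dillery, Resh, Serhiyenko and Whelan [CDRSW]. Garver, McConville and Serhiyenko [GMS] found formulas in mutation types $D$ and $\widetilde A$, and recorded the general problem of determining which lengths occur. For maximal lengths in tame type, see [KN].

Existence of an MGS is understood in finite mutation type [Mi], but it is not invariant under mutation [Mu]. Soukup [So] proved NP-hardness for some other questions about quiver mutation. I know of no earlier hardness result for maximal green sequences.

### New results

**Theorem A.** *Let $N=146$. Let $Q$ be the quiver with vertices $s,\bar s,x,x',p,y,q,z,z'$, in this order, and with the following matrix, whose $(i,j)$ entry is $\#(i\to j)-\#(j\to i)$:*

$$
\begin{pmatrix}
0&0&1&1&-6&1&6&-1&-1\\
0&0&1&1&-6&-1&6&-1&-1\\
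-1&-1&0&0&2&N&N&N&N\\
-1&-1&0&0&2&N&N&N&N\\
6&6&-2&-2&0&N&N&N&N\\
-1&1&-N&-N&-N&0&N&N&N\\
-6&-6&-N&-N&-N&-N&0&2&2\\
1&1&-N&-N&-N&-N&-2&0&0\\
1&1&-N&-N&-N&-N&-2&0&0
\end{pmatrix}.
$$

*Then $L(Q)=\{21,24\}$. In particular, the No Gap Conjecture is false.*

With the framing $i\to i'$, the two lengths are attained by mutating at the following vertices, from left to right:

$$
\begin{aligned}
&x,x',p,\ \ s,x,x',s,\ \ \bar s,x,x',\ \ y,\ \ z,z',s,\ \ \bar s,z,z',\bar s,\ \ q,z,z';\\
&x,x',p,\ \ \bar s,x,x',\bar s,\ \ s,x,x',\ \ y,s,\bar s,y,\ \ z,z',s,\ \ \bar s,z,z',\bar s,\ \ q,z,z'.
\end{aligned}
$$

In fact every finite pattern of gaps occurs.

**Theorem B.** *For every nonempty finite set $S\subset\mathbb Z$ there are a quiver $Q$ and an integer $\kappa$ with $L(Q)=\kappa+S$.*

The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, the formulas of [CDRSW, GMS] have no efficiently computable extension to all quivers, even an approximate one.

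**Theorem C.**

1. *It is NP-hard to decide whether a quiver has an MGS.*
2. *Among quivers that have an MGS, it is NP-hard to distinguish those with $\min L(Q)\le 4|Q|$ from those with $\min L(Q)\ge 2^{|Q|/12}$.*

Theorems B and C already hold for quivers with at most 146 arrows between any two vertices. Our quivers have oriented cycles. The conjecture restricted to wild acyclic quivers is not settled here.

### Method

Section 3 describes all MGSs of a quiver glued from several blocks along a common set of vertices. This is a relative version of the direct sums and triangular extensions of [GMu, CL]. Section 4 uses a five-vertex block and its opposite to force a binary choice. Blocks placed between these two can read the choice, which allows us to encode Boolean constraints and weights. No proof relies on a computer calculation.

## 2. Preliminaries

Identify the vertices of $Q$ with the standard basis of $\mathbb Z^{Q_0}$. Let $\omega$ be the skew-symmetric bilinear form with $\omega(i,j)=\#(i\to j)-\#(j\to i)$. Put $[k]_+=\max(k,0)$. A nonzero vector is *positive* if all its coordinates are $\ge0$, and *negative* if all are $\le 0$.

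We record a seed by its set $C$ of $c$-vectors, which we call a *state*. The initial state is $Q_0$. The quiver of a state is given by the values of $\omega$ on $C$. Green mutation at a positive vector $c\in C$ acts by

$$
c\mapsto -c,\qquad d\mapsto d+[\omega(d,c)]_+\,c\quad(d\in C,\ d\ne c); \tag{1}
$$

see [NZ, §§1–2]. We record a green sequence by the vectors at which it mutates, which we call its *terms*. It is an MGS if its last state consists of negative vectors. We write $c\prec d$ if the term $c$ precedes the term $d$. In a displayed sequence, $\{c,d\}$ stands for two consecutive terms in either order.

For example, the MGSs of $i\to j$ are $(i,j)$ and $(j,i+j,i)$. The MGSs of a disjoint union are the shuffles of MGSs of its components.

We use five known facts. The sources for (F2) and (F5) use the opposite arrow convention.

**(F1)** Every $c$-vector is positive or negative [DWZ]. Every MGS ends at the state $-Q_0$ [BDP].

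**(F2)** An MGS never mutates at the head of a multiple arrow. That is, if it mutates the state $C$ at $c$, then $\omega(d,c)\le1$ for all $d\in C$ [BHIT, Theorem 4].

**(F3)** The terms of an MGS that are supported on a full subquiver form an MGS of that subquiver ([Mu]; [GMS, Theorem 3.3]). In particular, each vertex occurs exactly once as a term.

**(F4)** If $s$ is a vertex and $c$ is a positive $c$-vector that is not a multiple of $s$, then
$$c_s\le\sum_h|\omega(h,s)|\,c_h.$$
Indeed, by [NZ, Proposition 1.4], replacing $c_s$ by $-c_s+\sum_h[\varepsilon\,\omega(h,s)]_+c_h$, for a suitable sign $\varepsilon$, gives a $c$-vector of $\mu_sQ$. That vector is positive by (F1).

**(F5)** Let $Q$ be acyclic and let $(c_1,\dots,c_\ell)$ be an MGS. The $c_i$ are distinct, and they are the dimension vectors of exceptional complex representations $M_i$. Every representation $M$ has a filtration $M=F_0\supseteq\dots\supseteq F_\ell=0$ in which $F_{i-1}/F_i$ is a direct sum of copies of $M_i$ [Ig, Theorem C].

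We apply (F5) only when the underlying graph of $Q$ is a cycle. We then take the *thin representation* $M$, with $\mathbb C$ at each vertex and the identity on each arrow. The Tits form vanishes on $\underline{\dim}\,M$, so this vector is not one of the $c_i$. Hence $M$ has at least two nonzero factors. Their supports are connected and partition $Q_0$.

**Lemma 1.** *The state before a mutation at $c$ is determined by $c$ and the state after it. The MGSs of $Q^{\rm op}$ are the reversals of those of $Q$.*

*Proof.* Rule (1) does not change $\omega(d,c)$. So if mutation at $c$ takes $C$ to $C'$ for the form $\omega$, it takes $-C'$ to $-C$ for the form $-\omega$. Now use (F1). ∎

**Lemma 2.** *Let $t$ be a source of $Q$.*

1. *The MGSs of $Q$ beginning with $t$ are the sequences $(t,\gamma)$ with $\gamma$ an MGS of $Q-t$.*
2. *Let $\gamma$ be an MGS of $Q-t$ with $\omega(t,c)\in\{0,1\}$ for every term $c$. Replace each term $c$ with $\omega(t,c)=1$ by the two terms $c,\ c+t$, and append $t$. The result is an MGS of $Q$.*

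*Proof.* Mutating the initial state at $t$ only replaces $t$ by $-t$. This vector never changes afterwards, since $\omega(-t,c)\le0$ for every positive $c$. This proves (1).

For (2), start from $(t,\gamma)$ and move $t$ to the right. When $t,c$ are consecutive terms, $\omega(c,t)\le0$ shows that $c$ already belongs to the state before the mutation at $t$. If $\omega(t,c)=0$, the square relation replaces $(t,c)$ by $(c,t)$. If $\omega(t,c)=1$, the pentagon relation replaces it by $(c,c+t,t)$. Neither replacement changes the resulting state. ∎

**Lemma 3.** *Suppose $Q$ has a full subquiver consisting of the three arrows $t\to a$, $a\to b$, $t\to b$. In any MGS, $a\prec t$ implies $a\prec b$.*

*Proof.* By (F3) we may assume that $Q$ is this subquiver. Suppose $b\prec a\prec t$. Restricting to the arrows $a\to b$ and $t\to a$ gives
$$b\prec a+b\prec a\prec t+a\prec t.$$
The first nonzero factor of the thin representation is a proper quotient, so it has dimension $t$ or $t+a$. The last is a proper subrepresentation, so it has dimension $b$ or $a+b$. This contradicts the displayed order. ∎

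## 3. Gluing blocks in series

Fix a finite set $T$, whose elements we call *tokens*. A *block* is a quiver $R$ with vertex set $T\sqcup H$, where $H\neq\emptyset$ and no arrow joins two tokens. A vector is *proper* if it has a nonzero coordinate in $H$. By (F3), the terms of an MGS of $R$ are the tokens, each occurring once, and proper vectors.

For $D\subseteq T$ and $h\in H$, put

$$
T_D=(T\setminus D)\cup(-D),\qquad
h_D^+=h+\sum_{s\in D}[\omega(h,s)]_+\,s,\qquad
h_D^-=-h-\sum_{s\in T\setminus D}[\omega(s,h)]_+\,s.
$$

Let $H_D^\pm=\{h_D^\pm:h\in H\}$. Mutation at a token $s\notin D$ takes $h_D^\pm$ to $h_{D\cup\{s\}}^\pm$.

Consider a moment in an MGS of $R$, and let $D$ be the set of tokens that have occurred. Computing forwards from the initial state, or backwards from the final state by Lemma 1, we find that the current state is

$$
\begin{cases}
T_D\cup H_D^+&\text{if no proper term has occurred yet,}\\
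T_D\cup H_D^-&\text{if all proper terms have occurred.}
\end{cases}\tag{2}
$$

Now let $R_1,\dots,R_m$ be blocks with vertex sets $T\sqcup H_i$, where the $H_i$ are disjoint. Define $R_1*\dots*R_m$ by taking their union and adding $N$ arrows $g\to h$ for all $g\in H_i$ and $h\in H_j$ with $i<j$. We require that, for all such $g,h$,

$$
N\ \ge\ 2+2\sum_{s\in T}|\omega(g,s)\,\omega(h,s)|. \tag{3}
$$

A vector has *level $i$* if it is a proper vector supported on $T\cup H_i$.

**Proposition 4.** *A sequence $\gamma$ is an MGS of $Q=R_1*\dots*R_m$ if and only if both of the following hold.*

1. *Every term is a token or has a level, and the levels weakly increase along $\gamma$.*
2. *For each $i$, the subsequence $\gamma_i$ of tokens and terms of level $i$ is an MGS of $R_i$.*

*Proof.* Call a positive vector $a$ of level $i$ *bounded* if $a_s\le\sum_{g\in H_i}|\omega(g,s)|\,a_g$ for all $s\in T$. Positive proper $c$-vectors of $R_i$ are bounded by (F4). The vectors $h_D^+$ and $-h_D^-$ are bounded by definition. If $a,b$ are bounded of levels $i<j$, then (3) gives

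$$
\omega(a,b)\ \ge\sum_{g\in H_i,\ h\in H_j}a_gb_h\Big(N-2\sum_{s\in T}|\omega(g,s)\,\omega(h,s)|\Big)\ \ge\ 2. \tag{4}
$$

Fix MGSs $\gamma_i$ of the $R_i$. Let $\pi$ be a sequence of tokens and of vectors having a level. Call $\pi$ *admissible* if

- for each $i$, its subsequence $\pi_i$ of tokens and terms of level $i$ is a prefix of $\gamma_i$; and
- a term of level $j$ occurs only after all proper terms of $\gamma_1,\dots,\gamma_{j-1}$.

For admissible $\pi$, let $i$ be the least index such that $\gamma_i$ has a proper term beyond $\pi_i$. If there is none, put $i=m$. Let $C_i$ be the state of $R_i$ after $\pi_i$, and let $D$ be the set of tokens in $\pi$.

*Claim.* An admissible $\pi$ is a green sequence of $Q$, and it leads to the state

$$
\bigcup_{j<i}(H_j)_D^-\ \cup\ C_i\ \cup\ \bigcup_{j>i}(H_j)_D^+. \tag{5}
$$

The claim is clear for the empty sequence. Suppose it holds for $\pi$, and let $(\pi,c)$ be admissible. Then $c$ is a token or has level $i$. It is therefore the next term of $\gamma_i$, and it lies in $C_i$.

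If $c$ is a token, mutation at $c$ updates $D$ and $C_i$ in (5). If $c$ has level $i$, then (4) gives $\omega(d,c)<0$ for every $d$ in (5) outside $C_i$, so only $C_i$ changes. Finally, suppose $c$ is the last proper term of $\gamma_i$ and $i<m$. By (2), the new states of $R_i$ and $R_{i+1}$ are $T_D\cup(H_i)_D^-$ and $T_D\cup(H_{i+1})_D^+$. So the new state of $Q$ has the form (5) with index $i+1$. This proves the claim.

If $\gamma$ satisfies conditions 1 and 2, it is admissible. By the claim it leads to the state $-Q_0$, so it is an MGS.

Conversely, let $\gamma$ be an MGS of $Q$. Let $\gamma_i$ be its restriction to $R_i$, which is an MGS by (F3). It suffices to show by induction that every prefix of $\gamma$ is admissible. Let $\pi$ be an admissible prefix. The next term $c$ is a positive vector in (5). If $c\in C_i$, then $c$ is the next term of $\gamma_i$, and $(\pi,c)$ is admissible.

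Otherwise $c=h_D^+$ with $h\in H_j$ and $j>i$. Then $i<m$, so $\gamma_i$ has a next proper term. That term arises from some $a\in C_i$ by mutations at tokens, and these do not change coordinates in $H_i$. By (F1), $a$ is positive of level $i$. Now (4) gives $\omega(a,c)\ge2$, contradicting (F2). ∎

## 4. A binary switch

Let $E$ be the quiver with vertices $s,\bar s,x,x',p$ and the following arrows:

- one from each of $s,\bar s$ to each of $x,x'$;
- two from each of $x,x'$ to $p$;
- six from $p$ to each of $s,\bar s$.

**Lemma 5.** *Up to exchanging $s$ and $\bar s$, the MGSs of $E$ are exactly*

$$
\{x,x'\},\ \ p,\ \ s+x+x',\ \ \{s+x,\ s+x'\},\ \ s,\ \ \bar s+x+x',\ \ \{\bar s+x,\ \bar s+x'\},\ \ \bar s .
$$

*Proof.* Put $X=s+x+x'$ and $\bar X=\bar s+x+x'$. By (F2) the first term is $x$ or $x'$, say $x$. The state becomes $\{-x,x',p,s+x,\bar s+x\}$. We have $\omega(x',p)=2$ and $\omega(p,s+x)=\omega(p,\bar s+x)=4$, so the next term is $x'$. The state becomes $\{-x,-x',p,X,\bar X\}$. Since $\omega(p,X)=\omega(p,\bar X)=2$, the third term is $p$. This mutation only replaces $p$ by $-p$.

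Now restrict to the acyclic subquiver on $s,\bar s,x,x'$, and apply (F5) to its thin representation. A quotient whose support meets $\{x,x'\}$ has both $s$ and $\bar s$ in its support. So the first nonzero factor involves $s$ or $\bar s$, and its dimension vector comes after the terms $x,x'$. No later factor can then have dimension $x$ or $x'$. Since supports are connected, every factor involves $s$ or $\bar s$.

Hence there are exactly two factors, one involving $s$ and one involving $\bar s$. The first is a quotient, so by symmetry we may assume that it has dimension $s$. The second then has dimension $\bar X$. We conclude that $s\prec\bar X$.

The vector $\bar X$ therefore cannot be mutated until $s$ has occurred. Up to the order of $s+x$ and $s+x'$, the only way to continue is

$$
\begin{aligned}
\{-x,-x',X\}&\xrightarrow{\,X\,}\{s+x',\,s+x,\,-X\}\xrightarrow{s+x}\{s+x',\,-s-x,\,-x'\}\\
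&\xrightarrow{s+x'}\{-s-x',\,-s-x,\,s\}\xrightarrow{\,s\,}\{-x',-x,-s\}.
\end{aligned}
$$

We have omitted $\bar X$ and $-p$, which do not change. Indeed, on these four terms $\omega(\bar X,\cdot)$ takes the values $0,-1,-1,-2$, and $\omega(-p,\cdot)$ takes the values $-2,-4,-4,-6$.

Now $\bar X$ is the only positive vector. The same four steps are forced with $\bar s$ in place of $s$, while $-s$ and $-p$ stay fixed. They end at a negative state. The computation also shows that all the listed sequences are MGSs. ∎

From now on $T=\{s_1,\bar s_1,\dots,s_n,\bar s_n\}$. We regard the tokens as the literals of $n$ Boolean variables, with the bar denoting negation. An *assignment* is a subset $A\subset T$ containing exactly one token from each pair. Its elements are the true literals. When we describe a block, tokens that are not mentioned are isolated vertices.

An *$A$-sequence* of a block $R$ is an MGS in which the tokens outside $A$ precede all proper terms and the tokens in $A$ follow all proper terms. Let $\Lambda_R(A)$ be the set of numbers of proper terms in $A$-sequences of $R$. This set may be empty.

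Let $E_i$ be a copy of $E$ on the tokens $s_i,\bar s_i$. Let $E_i^{\rm op}$ be a copy of the opposite quiver, on the same tokens and three new vertices. For blocks $R_1,\dots,R_m$, define

$$
Q(R_1,\dots,R_m)=E_1*\dots*E_n*R_1*\dots*R_m*E_1^{\rm op}*\dots*E_n^{\rm op}.
$$

This quiver has $8n+\sum_j|H_j|$ vertices.

**Proposition 6.** *For $Q=Q(R_1,\dots,R_m)$,*

$$
L(Q)=\bigcup_{A}\big(20n+\Lambda_{R_1}(A)+\dots+\Lambda_{R_m}(A)\big),
$$

*where $A$ runs over all assignments and the sums are sums of sets.*

*Proof.* Let $\gamma$ be an MGS of $Q$, and apply Proposition 4. By Lemmas 5 and 1, each $E_i$ and each $E_i^{\rm op}$ contributes nine proper terms. Exactly one of $s_i,\bar s_i$ lies between two proper terms of $E_i$. Exactly one of them lies between two proper terms of $E_i^{\rm op}$. These two tokens are different, because levels increase.

Let $A$ consist of the tokens of the second kind. Then $\gamma$ restricts to an $A$-sequence of each $R_j$. Its length is $2n+18n$ plus the total number of proper terms of the $R_j$.

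Conversely, take an assignment $A$ and an $A$-sequence of each $R_j$. Concatenate the following:

- for each $i$, an MGS of the five-vertex part of $E_i$ that ends with its token in $A$, with that last term deleted;
- for each $j$, the proper terms of the chosen $A$-sequence;
- for each $i$, an MGS of the five-vertex part of $E_i^{\rm op}$ that begins with its token outside $A$, with that first term deleted.

Mutations at distinct tokens commute, so this sequence satisfies both conditions of Proposition 4. ∎

In all our applications, at most six arrows join a given token to a given vertex. Moreover, with at most one exception, each non-token vertex is joined to the tokens by at most twelve arrows in total. The sum in (3) is then at most 72, and we take $N=146$ throughout.

### Proof of Theorem A

The quiver of Theorem A is $Q(Y)$, where $n=1$ and $Y$ is the block $s\to y\to\bar s$. The non-token vertices of $E_1^{\rm op}$ are $q,z,z'$.

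Let $A=\{\bar s\}$. After the term $s$, the state of $Y$ is $\{-s,y,\bar s\}$. We must mutate at $y$, and then only $\bar s$ remains. So $\Lambda_Y(A)=\{1\}$.

Let $A=\{s\}$. After the term $\bar s$, mutation at positive proper vectors can only proceed as follows:

$$
\begin{aligned}
\{s,\ y+\bar s,\ -\bar s\}&\xrightarrow{y+\bar s}\{s+y+\bar s,\ -y-\bar s,\ y\}\\
&\xrightarrow{\{s+y+\bar s,\ y\}}\{-s-y-\bar s,\ s+y,\ -y\}\xrightarrow{s+y}\{-\bar s,\ -s-y,\ s\}.
\end{aligned}
$$

After either term of the middle pair, the other is the only positive proper vector. Mutation at $s$ completes the sequence. So $\Lambda_Y(A)=\{4\}$.

Proposition 6 now gives $L(Q)=\{21,24\}$. ∎

## 5. Weights and constraints

In the three blocks of this section every token is a source. By Lemma 2(1), we may delete the tokens outside $A$ when computing $\Lambda_R(A)$. We may also ignore isolated tokens. Since no arrow joins two tokens, Lemma 2(2) can be applied to several tokens in succession.

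### The weight block

For $U\subseteq T$, let $W(U)$ have one non-token vertex $y$, and one arrow $t\to y$ for each $t\in U$.

**Lemma 7.** *Let $r=|U\cap A|$. Then $\Lambda_{W(U)}(A)$ is nonempty and has minimum $2^r$. If $r\le1$, it equals $\{2^r\}$.*

*Proof.* Apply Lemma 2(2) to the sequence $(y)$, once for each token in $U\cap A$. This produces $2^r$ proper terms.

Conversely, take an $A$-sequence and a subset $B\subseteq U\cap A$, and restrict to $B\cup\{y\}$. By (2), the state after the last proper term of the restriction is $B\cup\{-y-\sum_{t\in B}t\}$. That term must therefore be $y+\sum_{t\in B}t$. So all $2^r$ vectors of this form occur.

For $r\le1$ the remaining quiver is a single vertex or a single arrow, and the last assertion is immediate. ∎

### The clause block

For distinct tokens $t_1,t_2,t_3$, let $K=K(t_1,t_2,t_3)$ have non-token vertices $a_1,a_2,a_3$. Its arrows are $a_i\to a_{i+1}$, $t_i\to a_i$ and $t_i\to a_{i+1}$, with indices modulo 3.

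**Lemma 8.** *If $t_1,t_2,t_3\in A$, then $\Lambda_K(A)=\emptyset$. Otherwise $\Lambda_K(A)$ contains a number that is at most $12$.*

*Proof.* In the first case, Lemma 3 would give $a_1\prec a_2\prec a_3\prec a_1$.

Otherwise we may assume $t_1\notin A$. The oriented triangle has the MGS $(a_2,\ a_3,\ a_1+a_2,\ a_1)$. On its terms, $\omega(t_2,\cdot)$ takes the values $1,1,1,0$, and $\omega(t_3,\cdot)$ takes the values $0,1,1,1$. Lemma 2 gives an $A$-sequence with at most $2+4+4+2$ proper terms. ∎

### The exclusion block

For Theorem B we need a constraint whose contribution to the length is known exactly. Let $u,v$ be tokens of different variables. Let $J=J(u,v)$ have non-token vertices $a,b,e$, three arrows $e\to a$, and the single arrows

$$
a\to b,\quad b\to e,\qquad u\to a,\quad u\to b,\qquad \bar u\to b,\quad \bar u\to e,\qquad v\to b,\quad v\to e .
$$

**Lemma 9.** *We have*

$$
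\Lambda_J(A)=\begin{cases}\emptyset&\text{if }u,v\in A,\\ \{13\}&\text{if }v\in A\text{ and } u\notin A,\\ \{7\}&\text{if }v\notin A.\end{cases}
$$

*Proof.* By (F3) and (F2), $e\prec a$ in every MGS. If $u,v\in A$, Lemma 3 gives $a\prec b\prec e$, a contradiction. Two cases remain.

*Case 1: $u\in A$ and $v\notin A$.* The only remaining token is $u$, and $a\prec b$ by Lemma 3. The sequence is forced:

| state | next term |
|---|---|
| $a,\ \ b,\ \ e,\ \ u$ | $e$ |
| $a,\ \ b+e,\ \ -e,\ \ u$ | $b+e$ |
| $a,\ \ -b-e,\ \ b,\ \ u+b+e$ | $u+b+e$ |
| $a,\ \ u,\ \ b,\ \ -u-b-e$ | $a$ |
| $-a,\ \ u+a,\ \ b,\ \ -u-b-e$ | $u+a$ |
| $u,\ \ -u-a,\ \ b,\ \ -u-b-e$ | $b$ |
| $u+b,\ \ -u-a,\ \ -b,\ \ -u-b-e$ | $u+b$ |
| $-u-b,\ \ -u-a,\ \ u,\ \ -e$ | $u$ |

To see that it is forced, let $c$ be the listed term in some row, and let $d$ be another positive proper vector in that row. Either $\omega(c,d)\ge2$, so that (F2) excludes $d$, or $d=b$ and $a$ has not yet occurred. The table is an $A$-sequence with seven proper terms.

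*Case 2: $u\notin A$.* The remaining tokens form the set $U=\{\bar u\}$ or $U=\{\bar u,v\}$. Put $r=|U|$ and $\sigma=\sum_{t\in U}t$. Lemma 3 gives $b\prec e$.

Let $f$ be one of $b$, $e$, $a+b$. Then $\omega(t,f)=1$ for all $t\in U$. Start from the vectors $\{f\}\cup U$, and repeatedly mutate at positive proper vectors among them. By (1), the only possible sequence is

$$
f,\ \ f+t\quad\text{if }U=\{t\},\qquad\qquad f,\ \ \{f+t,\ f+t'\},\ \ f+t+t'\quad\text{if }U=\{t,t'\}.
$$

It ends at $\{-f-\sigma\}\cup U$. Call it the *$f$-run*, and write $f_k$ for any of its terms that involves $k$ tokens, where $0\le k\le r$. We have

$$
\begin{aligned}
\omega(a+b,\ b_k)&=1-k, & \omega(e,\ b_k)&=-1-k,\\
\omega(a+b,\ e_k)&=-2-k, & \omega(-b-\sigma,\ e_k)&=k-r-1,\\
\omega(-b-\sigma,\ (a+b)_k)&=k-r+1,\qquad & \omega(-e-\sigma,\ (a+b)_k)&=k-r-2.
\end{aligned}
$$

Together with $\omega(a,b)=1$, these values give the following green sequence. We omit $U$ from each displayed state.

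$$
\begin{aligned}
\{a,b,e\}&\xrightarrow{b\text{-run}}\{a+b,\ -b-\sigma,\ e\}\xrightarrow{e\text{-run}}\{a+b,\ -b-\sigma,\ -e-\sigma\}\\
&\xrightarrow{(a+b)\text{-run}}\{-a-b-\sigma,\ a,\ -e-\sigma\}\xrightarrow{\,a\,}\{-b-\sigma,\ -a,\ -e-\sigma\}.
\end{aligned}
$$

The tokens of $U$ complete it to an MGS.

Again every step is forced. The first proper term is $b$, since $b\prec e\prec a$. During the rest of the $b$-run, (F2) excludes $e$, because $\omega(b_k,e)\ge2$ for $k\ge1$. Until the $e$-run ends, (F2) excludes $a+b$, because $\omega(e_k,a+b)\ge2$. After that, no other positive proper vector is available.

The number of proper terms is therefore $3\cdot2^r+1$. This is 7 if $v\notin A$ and 13 if $v\in A$. ∎

## 6. Proofs of Theorems B and C

Call an assignment $A$ *feasible* for a list of blocks $R_j$ if all the sets $\Lambda_{R_j}(A)$ are nonempty.

### Proof of Theorem B

Write $S=\{d_0<\dots<d_n\}$. If $n=0$, a single vertex suffices. Otherwise take $n$ variables, and apply Proposition 6 to the following blocks:

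1. for $1\le i<n$, the block $J(s_{i+1},\bar s_i)$ and six copies of $W(\{s_i\})$;
2. for $1\le i\le n$, a further $d_i-d_{i-1}$ copies of $W(\{s_i\})$.

By Lemmas 7 and 9, $A$ is feasible exactly when $s_{i+1}\in A$ implies $s_i\in A$ for every $i<n$. So the feasible assignments are

$$A_k=\{s_1,\dots,s_k,\bar s_{k+1},\dots,\bar s_n\},\qquad 0\le k\le n.$$

For these assignments, every set $\Lambda_{R_j}(A_k)$ has exactly one element.

For each $i<n$, the blocks in item 1 contribute $7+6\cdot2=19$ if $s_i\in A_k$, and $13+6\cdot1=19$ otherwise. The blocks in item 2 contribute $(d_n-d_0)+(d_k-d_0)$ in total. Hence $L(Q)=\kappa+S$, where

$$\kappa=20n+19(n-1)+d_n-2d_0. \qquad ∎$$

### Proof of Theorem C

We reduce from 3-SAT. Let $\Phi$ be a formula with $n$ variables and $m$ clauses, each involving three distinct variables.

(1) Represent each clause $l_1\vee l_2\vee l_3$ by the block $K(\bar l_1,\bar l_2,\bar l_3)$. By Lemma 8, the feasible assignments are exactly those satisfying $\Phi$. By Proposition 6, the resulting quiver has an MGS if and only if $\Phi$ is satisfiable. It has $8n+3m$ vertices and bounded arrow multiplicities, so it is constructed in polynomial time.

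(2) Put $k=8n+14m+9$, and introduce new variables $u_1,\dots,u_m$, $w$, and $w_1,\dots,w_k$. There are now $n'=n+m+1+k$ variables. Replace the $j$-th clause $l_1\vee l_2\vee l_3$ by the two clauses

$$l_1\vee l_2\vee u_j,\qquad \bar u_j\vee l_3\vee w.$$

Use the following blocks: the clause blocks of these $2m$ clauses, as in part (1); the blocks $J(\bar w_i,w)$ for $1\le i\le k$; and the single block $W(\{w_1,\dots,w_k\})$. The resulting quiver $Q$ is constructed in polynomial time, and

$$|Q|=8n'+6m+3k+1=12k.$$

An assignment is feasible exactly when it satisfies the $2m$ clauses and all the implications $w\Rightarrow w_i$. Any assignment making all the new variables true is feasible. So $Q$ always has an MGS.

Suppose $\Phi$ is satisfiable. Extend a satisfying assignment by making $w$ and all $w_i$ false, and by making $u_j$ true exactly when the first two literals of the $j$-th clause are false. This assignment is feasible. Proposition 6 and Lemmas 7–9 give

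$$\min L(Q)\le 20n'+24m+7k+1\le4|Q|.$$

Suppose $\Phi$ is not satisfiable. Then every feasible assignment makes $w$ true, and hence makes every $w_i$ true. Proposition 6 and Lemma 7 give

$$\min L(Q)\ge2^k=2^{|Q|/12}. \qquad ∎$$
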